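\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\orth}{{}^\perp}
\newcommand{\too}{\longrightarrow}
\newcommand{\bij}{\stackrel{1-1}{\longleftrightarrow}}
\DeclareMathOperator{\add}{\mathsf{add}}

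\begin{document}

\title{Tilting co-t-structures without octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\sA,\sB)$ be a co-t-structure in a triangulated category with shift functor $\Sigma$. A theorem of Pauksztello and Zvonareva identifies the co-t-structures $(\sA',\sB')$ satisfying $\sA \subseteq \sA' \subseteq \Sigma\sA$ with the complete cotorsion pairs in the extended coheart $\Sigma^2\sA \cap \sB$. We give a short proof which rests on the long exact Hom sequence and makes no use of the octahedral axiom. It also shows that the additive closures in the original formula for the tilted co-t-structure can always be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

The tilting procedure of Happel, Reiten and Smal\o\ (HRS) \cite{HRS} turns a torsion pair in the heart of a t-structure into a new t-structure, and it accounts for every t-structure lying between the given one and its shift; see, for example, \cite{Woolf}.

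For co-t-structures, introduced in \cite{Bondarko,Pauk}, the corresponding result is the main theorem of Pauksztello and Zvonareva \cite[Theorem 2.1]{PZ}. Let $(\sA,\sB)$ be a co-t-structure in a triangulated category $\sT$ with shift functor $\Sigma$. The role of the heart is taken by the \emph{extended coheart} $\sC = \Sigma^2\sA \cap \sB$, and that of torsion pairs by complete cotorsion pairs in the sense of \cite{NP,Salce}. The purpose of this note is to give a simpler proof of their theorem, in a slightly sharper form.

\begin{introtheorem}[Theorem~\ref{thm:main}] \label{intro:main}
For any co-t-structure $(\sA,\sB)$ in $\sT$, with extended coheart $\sC$, intersecting with $\sC$ yields a bijection
\[
\{\text{co-t-structures } (\sA',\sB') \text{ with } \sA \subseteq \sA' \subseteq \Sigma\sA\}
\bij
\{\text{complete cotorsion pairs in } \sC\},
\]
namely $(\sA',\sB') \mapsto (\sC \cap \Sigma\sA', \sC \cap \sB')$. The co-t-structure corresponding to $(\cX,\cY)$ is $(\Sigma^{-1}\sA * \Sigma^{-1}\cX,\ \cY * \Sigma^2\sB)$. This holds even if $\sT$ is not assumed to satisfy the octahedral axiom.
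\end{introtheorem}

The theorem builds on the description of bounded intermediate co-t-structures by two-term silting subcategories in \cite{IJY}. Its proof in \cite{PZ} applies the octahedral axiom five times. It has since been extended to intervals of cotorsion pairs in extriangulated categories by Liu and Zhou \cite{LZ} and by Adachi and Tsukamoto \cite[Theorem 3.6 and Corollary 3.9]{AT}, and Pan and Zhu \cite[Proposition 3.2 and Corollary 3.3]{PanZhu} derive the extension from two one-sided statements. The arguments of \cite{AT,PanZhu} are the shortest we know, and they apply in settings that we do not consider. Like the original proof, they define the tilt as the additive closure of a pair of $*$-products, and they obtain its decompositions by rebracketing iterated extensions. The rebracketing rules \cite[Lemma 2.5]{AT} are forms of the octahedral axiom.

We reverse the order of the construction. The tilt of $(\sA,\sB)$ at $(\cX,\cY)$ is \emph{defined} by orthogonality:
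\[
\sB' = (\sA \cup \Sigma^{-1}\cX)\orth \quad\text{and}\quad \sA' = \orth\sB'.
\]
All the axioms of a co-t-structure except the existence of decompositions are then immediate, and so is the fact that $\cY$ can be recovered from $\sB'$. To place an object in a $*$-product one has to produce a triangle, but to place it in an orthogonal one only has to see that some Hom groups vanish. For the decompositions, this comes down to the fact that surjections and injections are closed under composition (Lemma~\ref{lem:compose}). The $*$-product formula is read off from the resulting co-t-structure, so no additive closure is ever taken. In \cite[Remark 2.3]{PZ} the closures are removed under a Krull-Schmidt hypothesis.

Section~\ref{sec:background} contains the definitions and proves the few facts we need about them. The theorem is proved in Section~\ref{sec:tilting}. The second result of \cite{PZ}, on torsion pairs in module categories, is not discussed here.

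\section{Background} \label{sec:background}

Throughout, $\sT$ is an additive category with a shift functor $\Sigma$ and a class of triangles satisfying the axioms of a triangulated category, except possibly the octahedral axiom. We use only the following basic facts; see \cite[\S\S 1.1--1.2]{Neeman}. Triangles can be rotated; each morphism $f \colon u \to v$ lies in a triangle $u \to v \to w \to \Sigma u$, unique up to isomorphism; Hom functors send triangles to long exact sequences; and a triangle containing a zero morphism splits. We call $w$ the \emph{cone} and $\Sigma^{-1}w$ the \emph{cocone} of $f$.

Subcategories are full and closed under isomorphisms. We write $\sU * \sV$ for the subcategory of those $t$ which lie in a triangle $u \to t \to v \to \Sigma u$ with $u \in \sU$ and $v \in \sV$.

\subsection{Orthogonal subcategories}

For a class of objects $\sZ$ we put
\[
\sZ\orth := \{t \in \sT \mid \sT(\sZ,t) = 0\}
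\quad\text{and}\quad
\orth\sZ := \{t \in \sT \mid \sT(t,\sZ) = 0\}.
\]
These subcategories are additive, closed under direct summands and, by the long exact sequence, closed under extensions. The next lemma is the familiar argument that $n$-connected maps compose.

\begin{lemma} \label{lem:compose}
The morphisms with cone in $\sZ\orth$ are closed under composition, and so are the morphisms with cocone in $\orth\sZ$.
\end{lemma}

\begin{proof}
If $f \colon u \to v$ has cone $w$, then for each $z \in \sZ$ the sequence
\[
\sT(z,u) \xrightarrow{\sT(z,f)} \sT(z,v) \too \sT(z,w) \too \sT(z,\Sigma u) \xrightarrow{\sT(z,\Sigma f)} \sT(z,\Sigma v)
\]
is exact. So $w \in \sZ\orth$ if and only if $\sT(z,f)$ is surjective and $\sT(z,\Sigma f)$ is injective for all $z \in \sZ$. Both properties pass to composites. The second statement is dual.
\end{proof}

\subsection{Co-t-structures and the extended coheart}

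\begin{definition}[\cite{Bondarko,Pauk}]
A \emph{co-t-structure} is a pair $(\sA,\sB)$ of additive subcategories of $\sT$, closed under direct summands, with $\Sigma^{-1}\sA \subseteq \sA$, $\sT(\sA,\sB) = 0$ and $\sT = \sA * \sB$. Its \emph{coheart} is $\Sigma\sA \cap \sB$ and its \emph{extended coheart} is $\sC := \Sigma^2\sA \cap \sB$.
\end{definition}

A triangle $a \to t \to b \to \Sigma a$ with $a \in \sA$ and $b \in \sB$ is a \emph{decomposition} of $t$. It splits if $t \in \orth\sB$ or $t \in \sA\orth$, making $t$ a summand of $a$ or of $b$, respectively. Hence
\[
\sA = \orth\sB \quad\text{and}\quad \sB = \sA\orth.
\]
In particular, $\sA$ and $\sB$ are closed under extensions, and $\Sigma\sB \subseteq \sB$. A co-t-structure $(\sA',\sB')$ is \emph{intermediate} with respect to $(\sA,\sB)$ if $\sA \subseteq \sA' \subseteq \Sigma\sA$ or, equivalently, $\Sigma\sB \subseteq \sB' \subseteq \sB$.

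\subsection{Complete cotorsion pairs}

The definition used in \cite{PZ} is \cite[Definition 4.1]{NP}, applied to the extriangulated structure which $\sC$ inherits from $\sT$. Written out, it is the following.

\begin{definition} \label{def:cotorsion}
A \emph{complete cotorsion pair} in $\sC$ is a pair $(\cX,\cY)$ of additive subcategories of $\sC$, closed under direct summands, such that
\begin{enumerate}[label=(\arabic*)]
\item \label{cp1} $\sT(\cX,\Sigma\cY) = 0$;
\item \label{cp2} every $c \in \sC$ lies in a triangle $c \to y \to x \to \Sigma c$ with $x \in \cX$ and $y \in \cY$; and,
\item \label{cp3} every $c \in \sC$ lies in a triangle $y \to x \to c \to \Sigma y$ with $x \in \cX$ and $y \in \cY$.
\end{enumerate}
\end{definition}

The triangle in \ref{cp2} splits if $\sT(\cX,\Sigma c) = 0$, and the one in \ref{cp3} splits if $\sT(c,\Sigma\cY) = 0$. Therefore each half of the pair determines the other:
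\begin{equation} \label{eq:halves}
\cY = \sC \cap (\Sigma^{-1}\cX)\orth \quad\text{and}\quad \cX = \sC \cap \orth(\Sigma\cY).
\end{equation}

\section{HRS tilting of co-t-structures by orthogonality} \label{sec:tilting}

We now prove Theorem~\ref{intro:main}.

\begin{theorem} \label{thm:main}
Let $(\sA,\sB)$ be a co-t-structure in $\sT$ with extended coheart $\sC$. The assignment
\[
\varphi \colon (\sA',\sB') \longmapsto (\sB \cap \Sigma\sA',\ \sB' \cap \Sigma^2\sA)
\]
is a bijection from the co-t-structures $(\sA',\sB')$ with $\sA \subseteq \sA' \subseteq \Sigma\sA$ to the complete cotorsion pairs in $\sC$. Its inverse is
\[
(\cX,\cY) \longmapsto (\Sigma^{-1}\sA * \Sigma^{-1}\cX,\ \cY * \Sigma^2\sB).
\]
\end{theorem}

\begin{remark}
In \cite{PZ} the inverse is given as $(\add(\Sigma^{-1}\sA * \Sigma^{-1}\cX), \add(\cY * \Sigma^2\sB))$, where $\add$ denotes closure under finite direct sums and summands. This is the same pair, because the two halves of a co-t-structure are already closed under these operations.
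\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show in turn that $\varphi$ is well defined, injective and surjective.

\textbf{Step 1:} \emph{$\varphi$ is well defined.} Let $(\sA',\sB')$ be intermediate and put $(\cX,\cY) := \varphi(\sA',\sB')$. Since $\Sigma\sA' \subseteq \Sigma^2\sA$ and $\sB' \subseteq \sB$, we have $\cX = \sC \cap \Sigma\sA'$ and $\cY = \sC \cap \sB'$. These are additive and closed under summands, and $\sT(\cX,\Sigma\cY) = 0$.

Given $c \in \sC$, let $t$ be either $c$ or $\Sigma^{-1}c$. In both cases $t \in \Sigma^2\sA$ and $\Sigma t \in \sB$. Rotate a decomposition of $t$ with respect to $(\sA',\sB')$ to get
\[
t \too b' \too \Sigma a' \too \Sigma t.
\]
As $t$ and $\Sigma a'$ lie in $\Sigma^2\sA$, so does $b'$; thus $b' \in \cY$. As $b'$ and $\Sigma t$ lie in $\sB$, so does $\Sigma a'$; thus $\Sigma a' \in \cX$. The case $t = c$ gives condition~\ref{cp2} of Definition~\ref{def:cotorsion}, and the case $t = \Sigma^{-1}c$ gives condition~\ref{cp3}.

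\textbf{Step 2:} \emph{$\varphi$ is injective.} In the notation of Step 1, we claim that
\begin{equation} \label{eq:formula}
\sA' = \Sigma^{-1}\sA * \Sigma^{-1}\cX \quad\text{and}\quad \sB' = \cY * \Sigma^2\sB.
\end{equation}
The inclusions $\supseteq$ hold because $\sA'$ and $\sB'$ are closed under extensions. Conversely, any $t \in \sT$ lies in triangles
\[
\Sigma^{-1}a_1 \too t \too \Sigma^{-1}b_1 \too a_1
\quad\text{and}\quad
\Sigma b_2 \too \Sigma^2 a_2 \too t \too \Sigma^2 b_2
\]
with $a_i \in \sA \subseteq \sA'$ and $b_i \in \sB \subseteq \Sigma^{-1}\sB'$, obtained by decomposing $\Sigma t$ and $\Sigma^{-2}t$ with respect to $(\sA,\sB)$. If $t \in \sA'$, the first shows that $\Sigma^{-1}b_1 \in \sA'$, so $b_1 \in \cX$. If $t \in \sB'$, the second shows that $\Sigma^2 a_2 \in \sB'$, so $\Sigma^2 a_2 \in \cY$. This proves \eqref{eq:formula}. Note that for $(\sA',\sB') = (\sA,\sB)$ it gives $\sB = \sC * \Sigma^2\sB$.

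\textbf{Step 3:} \emph{$\varphi$ is surjective.} Let $(\cX,\cY)$ be a complete cotorsion pair in $\sC$, and define
\[
\sB' := (\sA \cup \Sigma^{-1}\cX)\orth = \sB \cap (\Sigma^{-1}\cX)\orth
\quad\text{and}\quad
\sA' := \orth\sB'.
\]
Then $\Sigma^{-1}\cX \subseteq \sA'$, and $\sB' \cap \Sigma^2\sA = \cY$ by \eqref{eq:halves}. From $\sA \subseteq \sA \cup \Sigma^{-1}\cX \subseteq \Sigma\sA$ we get $\Sigma\sB \subseteq \sB' \subseteq \sB$, and hence $\sA \subseteq \sA' \subseteq \Sigma\sA$. In particular $\Sigma^{-1}\sA' \subseteq \sA'$. So $(\sA',\sB')$ is an intermediate co-t-structure as soon as $\sT = \sA' * \sB'$.

Let $t \in \sT$. Using successively $\sT = \sA * \sB$, $\sB = \sC * \Sigma^2\sB$ and condition~\ref{cp2}, choose
\[
t \xrightarrow{\ f\ } b \xleftarrow{\ g\ } c \xleftarrow{\ h\ } \Sigma^{-1}x
\qquad (b \in \sB,\ c \in \sC,\ x \in \cX)
\]
such that $f$ has cocone in $\sA$, $g$ has cone in $\Sigma^2\sB$ and $h$ has cone in $\cY$. The cones of $g$ and $h$ lie in $\sB'$, so by Lemma~\ref{lem:compose} there is a triangle
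\[
\Sigma^{-1}x \xrightarrow{\ gh\ } b \xrightarrow{\ k\ } b' \too x
\]
with $b' \in \sB'$. The cocones of $f$ and $k$ lie in $\sA'$, so by Lemma~\ref{lem:compose} again the cocone of $kf \colon t \to b'$ lies in $\sA'$. Thus $t \in \sA' * \sB'$.

By Step 1, $\varphi(\sA',\sB')$ is a complete cotorsion pair. Its second half is $\cY$, so it equals $(\cX,\cY)$ by \eqref{eq:halves}. Hence $\varphi$ is bijective, and \eqref{eq:formula} describes its inverse.
\end{proof}

\begin{remark}
Step 1 is the triangulated case of the argument for \cite[Proposition 3.7]{AT}, and Step 2 is a computation of the kind used to describe the extended coheart in \cite[Lemma 2.1]{IJY}. The morphisms $f$, $g$ and $h$ of Step 3 already occur in \cite{PZ}, where they are fed into two octahedra. Our contribution is the definition of $(\sA',\sB')$ by orthogonality, which lets Lemma~\ref{lem:compose} do this work and lets \eqref{eq:formula} be a consequence rather than a definition. Apart from the octahedra, this dispenses with three things needed in \cite{PZ,AT}: the orthogonality of the two $*$-products, the passage to additive closures, and the splitting argument comparing $(\cX,\cY)$ with the restriction of its tilt.
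\end{remark}

The first part of the following corollary removes the Krull-Schmidt hypothesis from \cite[Remark 2.3]{PZ}, and the second recovers \cite[Corollary 2.4]{PZ}.

\begin{corollary}
Let $(\cX,\cY)$ be a complete cotorsion pair in $\sC$. Then $\Sigma^{-1}\sA * \Sigma^{-1}\cX$ and $\cY * \Sigma^2\sB$ are closed under direct summands and extensions, and the co-t-structure they form has coheart $\cX \cap \cY$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} they are the halves of a co-t-structure $(\sA',\sB')$, which gives the closure properties. Since $\Sigma\sA' \cap \sB' \subseteq \sC$, we have $\Sigma\sA' \cap \sB' = (\sC \cap \Sigma\sA') \cap (\sC \cap \sB') = \cX \cap \cY$.
\end{proof}

We close by tracing Step 3 through a concrete case.

\begin{example}
Let $\Lambda$ be a finite-dimensional algebra and $\sT = \mathsf{K}^b(\mathsf{proj}\,\Lambda)$. Let $\sA$ and $\sB$ consist of the complexes isomorphic to ones concentrated in degrees $\geq 1$ and $\leq 0$, respectively. For a complex $t$, one can take $f$ to be the projection onto the brutal truncation $b = (\cdots \to t^{-1} \to t^0)$, and $g$ to be the inclusion of the subcomplex $c = (t^{-1} \to t^0)$. The cotorsion pair enters only through $h$.

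Suppose $\Lambda$ is the path algebra of the quiver of type $A_2$, with non-split exact sequence of indecomposable modules $0 \to p \to q \to s \to 0$. Then
\[
\cX = \add(p \oplus q \oplus s) \quad\text{and}\quad \cY = \add(q \oplus s \oplus \Sigma p \oplus \Sigma q)
\]
form a complete cotorsion pair in $\sC = \add(p \oplus q \oplus s \oplus \Sigma p \oplus \Sigma q)$. The only indecomposable object of $\sB$ receiving a nonzero morphism from $\Sigma^{-1}\cX$ is $p$, so $\sB'$ consists of the objects of $\sB$ with no summand $p$. For $t = p$, the morphisms $f$ and $g$ are identities, and Step 3 returns the decomposition $\Sigma^{-1}s \to p \to q \to s$. The new coheart is $\add(q \oplus s)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AT} T. Adachi and M. Tsukamoto, \emph{Hereditary cotorsion pairs and silting subcategories in extriangulated categories}, J. Algebra \textbf{594} (2022), 109--137; \texttt{arXiv:2108.07773}.

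\bibitem{Bondarko} M. V. Bondarko, \emph{Weight structures vs.\ t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem{HRS} D. Happel, I. Reiten and S. O. Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem{IJY} O. Iyama, P. J{\o}rgensen and D. Yang, \emph{Intermediate co-t-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes}, Algebra Number Theory \textbf{8} (2014), 2413--2431.

\bibitem{LZ} Y. Liu and P. Zhou, \emph{Hereditary cotorsion pairs on extriangulated subcategories}, \texttt{arXiv:2012.06997}.

\bibitem{NP} H. Nakaoka and Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193.

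\bibitem{Neeman} A. Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, Princeton University Press, 2001.

\bibitem{PanZhu} J. Pan and B. Zhu, \emph{Silting interval reduction and 0-Auslander extriangulated categories}, \texttt{arXiv:2401.13513}.

\bibitem{Pauk} D. Pauksztello, \emph{Compact corigid objects in triangulated categories and co-t-structures}, Cent. Eur. J. Math. \textbf{6} (2008), 25--42.

\bibitem{PZ} D. Pauksztello and A. Zvonareva, \emph{Co-t-structures, cotilting and cotorsion pairs}, \texttt{arXiv:2007.06536}. Numbering refers to the version of July 2020.

\bibitem{Salce} L. Salce, \emph{Cotorsion theories for abelian groups}, Symposia Math. \textbf{23} (1979), 11--32.

\bibitem{Woolf} J. Woolf, \emph{Stability conditions, torsion theories and tilting}, J. Lond. Math. Soc. (2) \textbf{82} (2010), 663--682.

\end{thebibliography}

\end{document}
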